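\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\hom{{\mathrm{Hom}}}
\def\g{\mathfrak{g}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\c{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\u{\mathfrak{u}}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}

\begin{document}

\title[Tableaux over Lie algebras and involution]{Tableaux over Lie algebras and involution:\\ a proof without Cartan's test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Musso and Nicolodi attached a linear Pfaffian system to every tableau over a
Lie algebra. They deduced from Cartan's test that the system is in involution
and that its Cartan characters are the characters of the tableau. We prove
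their theorem directly from the definition of an ordinary integral element,
using the Maurer--Cartan equation and one dimension count for a system of
linear equations. The argument also determines all regular flags.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent Many integrable equations of submanifold geometry say that a Lie
algebra valued 1-form of prescribed shape is flat. Two examples are the
$G/G_0$-system of Terng \cite{Ter} and the curved flat system of Ferus and
Pedit \cite{FP}, whose involutiveness was established by Bryant (cf.\
\cite{TW}). Musso and Nicolodi \cite{MN1} described the admissible shapes by
the notion of a tableau over a Lie algebra. Their main result,
\cite[Theorem 3.2]{MN1}, is that the Pfaffian system of such a tableau is
linear and in involution, and has the same characters as the tableau.

\vskip0.2cm

The proof in \cite{MN1} absorbs the torsion by a smooth change of coframe,
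reads the characters off the tableau matrix, and concludes by Cartan's test
for linear Pfaffian systems \cite[Chapter IV]{BCGGG}. The passage from a
numerical equality to the existence of regular flags takes place inside that
test. All the treatments we know rely on it: the survey \cite{MN3} quotes the
theorem from \cite{MN1}, while the related systems of \cite{MN2} and the
abelian case in \cite[\S 2.2]{Br} are again handled by the test.

\vskip0.2cm

The aim of this note is to give a proof that needs no theorem on exterior
differential systems. Over a fixed generic flag, the integral elements of
dimensions $0,1,\dots,k$ form a tower of affine spaces. The tableau is
involutive exactly when the dimension of the top space is the sum of the
dimensions of the fibers, and this forces every map in the tower to be onto.
So each of these integral elements extends to one of dimension $k$.
Regularity and the values of the characters follow from this extension
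property. There is no torsion to absorb, and no comparison of reduced
characters with true ones. The whole argument is about as long as the
reduction to Cartan's test in \cite{MN1}, and the test is no longer needed.

\vskip0.2cm

The ingredients are classical. Building an integral element one vector at a
time is the method of Cartan and K\"ahler, and it also underlies the usual
proof of Cartan's test \cite[Chapter III]{BCGGG}. Fesser and Seiler \cite{FS}
carry out a related step-by-step construction in Vessiot's theory. For
homogeneous equations, our dimension count is the standard one behind Cartan's
inequality, and its equality case is known to amount to a surjectivity
property (cf.\ \cite{SS,BCGGG} and Serre's letter in \cite{GS}). Our
contribution is to apply the count to the inhomogeneous equations, torsion
included, and to obtain the regular flags straight from it.

\vskip0.2cm

Section \ref{s:tableaux} recalls tableaux over Lie algebras and proves the
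extension lemma. Section \ref{s:system} defines the Pfaffian system, proves
the theorem, and illustrates the argument on the $G/G_0$-system. Terminology
follows \cite{BCGGG}. All vector spaces are real and finite dimensional.

\section{Tableaux over Lie algebras}\label{s:tableaux}

\subsection{Definitions}

Let $\g=\a\oplus\b\oplus\c$ be a vector space decomposition of a Lie algebra,
with $\dim\a=k$, and write $W_\a,W_\b,W_\c$ for the components of $W\in\g$.
Let $\A\subset\hom(\a,\b)$ be a linear subspace. For subspaces $\u\subset\a$
put
\[
 \A_\u=\{P\in\A : P|_\u=0\},\qquad d_j=\min_{\dim\u=j}\dim\A_\u .
\]
Thus $d_0=\dim\A$ and $d_k=0$. The \emph{characters} of $\A$ are
$s'_j=d_{j-1}-d_j$, for $1\le j\le k$.

A flag $\a_0\subset\dots\subset\a_k=\a$ is \emph{generic} if
$\dim\A_{\a_j}=d_j$ for all $j$. A basis $X_1,\dots,X_k$ of $\a$ is generic if
the flag it spans is generic. This means that each of the maps
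$P\mapsto(PX_1,\dots,PX_j)$ has the largest possible rank, a condition
expressed by the nonvanishing of minors. Hence generic bases are open and
dense among all bases.

The \emph{prolongation} $\A^{(1)}$ is the kernel of the map
\[
 \rho:\hom(\a,\A)\to\b\otimes\Lambda^2\a^*,\qquad
 \rho(F)(X,X')=\tfrac12\bigl(F(X)X'-F(X')X\bigr).
\]

\begin{defn}[\cite{MN1}]\label{def:tableau}
For $Q\in\A$ and $X,X'\in\a$, set
\[
 W=[X+QX,\,X'+QX'],\qquad \tau_Q(X,X')=W_\b-Q(W_\a).
\]
One calls $\A$ a \emph{tableau over} $\g$ if
\begin{enumerate}
\item $W_\c=0$ for all $Q,X,X'$;
\item $\tau_Q$ lies in the image of $\rho$ for all $Q$;
\item $\A$ is \emph{involutive}, that is,
$\dim\A^{(1)}=\sum_j j\,s'_j=d_0+\dots+d_{k-1}$.
\end{enumerate}
\end{defn}

\subsection{The extension lemma}

\begin{lemma}\label{l:ext}
Let $\A$ be a tableau over $\g$, let $Q\in\A$, and let $X_1,\dots,X_k$ be a
generic basis of $\a$. For $0\le j\le k$, let $S_j$ be the set of solutions
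$(P_1,\dots,P_j)\in\A^j$ of the linear system
\begin{equation}\label{linear}
 P_lX_i-P_iX_l=\tau_Q(X_i,X_l)\qquad(1\le i<l\le j).
\end{equation}
Then $S_j$ is a nonempty affine space of dimension $d_0+\dots+d_{j-1}$, and
every element of $S_j$ extends to an element of $S_k$.
\end{lemma}

\begin{proof}
For $j=k$, the substitution $P_i=-\frac12F(X_i)$ turns \eqref{linear} into
$\rho(F)=\tau_Q$. By (2), $S_k$ is therefore nonempty, of dimension
$\dim\A^{(1)}$. Dropping the last entry gives affine maps
\[
 S_k\to S_{k-1}\to\dots\to S_0=\{\text{point}\},
\]
so every $S_j$ is nonempty. A nonempty fiber of $S_{j+1}\to S_j$ is a
translate of the space of $P\in\A$ that kill $X_1,\dots,X_j$, which has
dimension $d_j$. Hence
\[
 \dim S_{j+1}-\dim S_j\le d_j,
\]
with equality exactly when $S_{j+1}\to S_j$ is onto. These inequalities add up
to $\dim\A^{(1)}\le d_0+\dots+d_{k-1}$. By (3), all of them are equalities.
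\end{proof}

\section{The Pfaffian system of a tableau}\label{s:system}

\subsection{The system and its integral elements}

Let $\A$ be a tableau over $\g$ and $G$ a connected Lie group with Lie algebra
$\g$. Put $Y=G\times\A$, and let $Q:Y\to\A$ be the second projection. Split the
left invariant Maurer--Cartan form as $\theta=\alpha+\beta+\gamma$, according
to $\g=\a\oplus\b\oplus\c$.

\begin{defn}[\cite{MN1}]
The \emph{Pfaffian system of} $\A$ is the pair $(\I,\omega)$ on $Y$, where
$\I$ is the differential ideal generated by the components of the
$(\b\oplus\c)$-valued 1-form
\[
 \zeta=\beta-Q\alpha+\gamma,
\]
and the independence condition is
$\omega=\alpha^1\wedge\dots\wedge\alpha^k\neq0$. Here the $\alpha^i$ are the
components of $\alpha$ in any basis of $\a$.
\end{defn}

Note that $(\alpha,\zeta,dQ)$ is a coframe on $Y$. We recall the definitions
involved in the theorem \cite[Chapters III and IV]{BCGGG}.

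The system is \emph{linear} if $d\zeta\equiv0$ modulo the components of
$\zeta$ and $\alpha$. A $j$-plane $L\subset T_yY$ is an \emph{integral
element} if $\zeta$ and $d\zeta$ vanish on it. These planes form a subset
$V_j(\I)$ of the Grassmann bundle $G_j(TY)$, and $V_k(\I,\omega)$ consists of
the elements of $V_k(\I)$ on which $\omega\ne0$. The \emph{polar space} of
$L\in V_j(\I)$ is
\[
 H(L)=\{v\in T_yY:\zeta(v)=0,\ d\zeta(v,w)=0\text{ for all }w\in L\}.
\]
An element $L\in V_j(\I)$ is \emph{K\"ahler-regular} if, near $L$,
\begin{itemize}
\item[(a)] $\dim H$ is constant on $V_j(\I)$;
\item[(b)] $V_j(\I)$ is the common zero set of some functions
$\varphi(v_1,\dots,v_j)$ with independent differentials, where the $\varphi$
are $j$-forms in $\I$ and $v_1,\dots,v_j$ is a smooth basis of the variable
$j$-plane.
\end{itemize}
A flag $E_0\subset\dots\subset E_k=E$ in an integral element is
\emph{regular} if $E_0,\dots,E_{k-1}$ are K\"ahler-regular, and $E$ is then
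\emph{ordinary}. The \emph{Cartan characters} of a regular flag are given by
\[
 s_0+\dots+s_j=\operatorname{codim}H(E_j)\quad(j<k),\qquad
 s_0+\dots+s_k=\operatorname{codim}E .
\]
The system is \emph{in involution} if $V_k(\I,\omega)$ contains an ordinary
element at every point of $Y$.

\subsection{Involution}

\begin{thm}[Musso--Nicolodi]\label{t:main}
The Pfaffian system $(\I,\omega)$ of a tableau $\A$ over $\g$ is linear and in
involution, with Cartan characters $s_0=\dim\g-k$ and $s_j=s'_j$ for
$1\le j\le k$. Moreover, a flag in any $E\in V_k(\I,\omega)$ is regular if and
only if its image under $\alpha$ is generic.
\end{thm}

\begin{proof}
\emph{The structure equation.}
At a point $(g,Q)$, write $(X,P)$ for the vector $v\in\ker\zeta$ with
$\alpha(v)=X$ and $dQ(v)=P$. Then $\theta(v)=X+QX$. If $v'=(X',P')$ is another
such vector, the Maurer--Cartan equation gives $d\theta(v,v')=-W$, with $W$ as
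in Definition \ref{def:tableau}. Since
$d\zeta=d\beta-Q\,d\alpha+d\gamma-dQ\wedge\alpha$ and $W_\c=0$, we get
\begin{equation}\label{structure}
 d\zeta(v,v')=P'X-PX'-\tau_Q(X,X').
\end{equation}
This vanishes when $X=X'=0$, so the system is linear. Also, $j$ vectors
$(X_i,P_i)$ span an integral element exactly when \eqref{linear} holds. By
Lemma \ref{l:ext}, $V_k(\I,\omega)$ has elements at every point.

If $L$ is a subspace of some $E\in V_k(\I,\omega)$, then $E\subset H(L)$, so
$\alpha$ maps $H(L)$ onto $\a$. By \eqref{structure}, the kernel of this map
consists of the vectors $(0,P)$ with $P\in\A_{\alpha(L)}$. Thus
\begin{equation}\label{polar}
 \dim H(L)=k+\dim\A_{\alpha(L)}.
\end{equation}

\vskip0.2cm

\emph{Generic flags are regular.}
Let $E\in V_k(\I,\omega)$, and let $(E_j)$ be a flag in $E$ with generic
image. Take the components $\alpha^i$ in a basis $A_1,\dots,A_k$ of $\a$ that
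spans this image flag, and fix $j\le k$. Every $j$-plane near $E_j$ has a
unique basis $v_1,\dots,v_j$ with $\alpha^i(v_l)=\delta^i_l$ for $i,l\le j$.
The base point and the vectors
\[
 X_i=\alpha(v_i)\in A_i+\operatorname{span}\{A_{j+1},\dots,A_k\},\qquad
 Z_i=\zeta(v_i),\qquad P_i=dQ(v_i)
\]
are local coordinates on $G_j(TY)$. At $E_j$ we have $X_i=A_i$. So the basis
$X_1,\dots,X_j$, $A_{j+1},\dots,A_k$ is generic near $E_j$, and Lemma
\ref{l:ext} applies to it.

By the lemma, every $L\in V_j(\I)$ near $E_j$ lies in an element of
$V_k(\I,\omega)$. Hence $\dim H(L)=k+d_j$ by \eqref{polar}, which proves (a).

The equations of $V_j(\I)$ are $Z_i=0$ and $d\zeta(v_i,v_l)=0$. Their
components have the form required in (b): wedge a component of $\zeta$ with
the $\alpha^1,\dots,\alpha^j$ other than $\alpha^i$, or a component of
$d\zeta$ with those other than $\alpha^i,\alpha^l$. Where all $Z_i$ vanish,
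the equations $d\zeta(v_i,v_l)=0$ are the linear system \eqref{linear} in the
$P_i$, whose coefficients are smooth in the remaining coordinates. By the
lemma, this system is consistent and has constant rank, say $r$. Choose $r$ of
its scalar equations whose linear parts are independent at $E_j$. They stay
independent nearby, and so they imply all the others. Together with $Z_i=0$,
they define $V_j(\I)$ near $E_j$. The differentials of these defining
functions are independent, because the $Z_i$ are coordinates and the $r$
chosen functions are independent in the $P$ directions. This proves (b).

Generic flags exist, so every $E\in V_k(\I,\omega)$ is ordinary and the system
is in involution.

\vskip0.2cm

\emph{The characters.}
Let $(E_j)$ be any regular flag in $E\in V_k(\I,\omega)$, and let $j<k$. As
generic bases are dense, $E_j$ is a limit of $j$-planes $L\subset E$ with
$\dim\A_{\alpha(L)}=d_j$. Then (a) and \eqref{polar} give
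$\dim H(E_j)=k+d_j$, and show that the image flag is generic. Since
$\dim Y=\dim\g+d_0$ and $\dim E=k+d_k$, we obtain
\[
 s_0+\dots+s_j=\dim\g-k+d_0-d_j\qquad(0\le j\le k).
\]
Therefore $s_0=\dim\g-k$ and $s_j=d_{j-1}-d_j=s'_j$.
\end{proof}

\begin{remark}
For $j=k$, the proof of (b) shows that $V_k(\I,\omega)$ is a manifold of
dimension $\dim Y+s_1+2s_2+\dots+ks_k$. The equality in Cartan's test is thus
a by-product, and the theorem also holds when that equality is taken as the
definition of an ordinary element, as in \cite{Br}.
\end{remark}

\begin{remark}
The point $Q$ enters Lemma \ref{l:ext} only as a parameter. The proof
therefore applies unchanged on $G\times(Q_0+\A)$, for any $Q_0\in\hom(\a,\b)$,
provided that $\A$ is involutive and that (1) and (2) hold for all
$Q\in Q_0+\A$. This covers the affine tableaux proposed at the end of
\cite{MN1}.
\end{remark}

\subsection{An illustration: the $G/G_0$-system}

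Let $\g=\g_0\oplus\g_1$ be a Cartan decomposition of a semisimple Lie algebra,
$\a\subset\g_1$ a maximal abelian subspace, and $\m$ its orthogonal complement
in $\g_1$. By \cite[Proposition 2.2]{MN1}, the maps $-\mathrm{ad}_V|_\a$ with
$V\in\m$ form a tableau over $\g$, and its Pfaffian system describes the
$G/G_0$-system. A regular element of $\a$ commutes with no nonzero $V\in\m$,
so $d_0=\dim\m$ and $d_j=0$ for $j\ge1$. The maps $S_k\to\dots\to S_1\cong\m$
of Lemma \ref{l:ext} are then bijections. Consequently, every integral line
over a regular element of $\a$ lies in exactly one element of
$V_k(\I,\omega)$, and the characters are $s_1=\dim\m$ and $s_2=\dots=s_k=0$.

\begin{thebibliography}{BCGGG}

\bibitem[Br]{Br}
R. L. Bryant, \emph{Notes on exterior differential systems}, arXiv:1405.3116.

\bibitem[BCGGG]{BCGGG}
R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt, and
P. A. Griffiths, \emph{Exterior differential systems}, MSRI Publications 18,
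Springer, New York, 1991.

\bibitem[FP]{FP}
D. Ferus and F. Pedit, \emph{Curved flats in symmetric spaces}, Manuscripta
Math. \textbf{91} (1996), 445--454.

\bibitem[FS]{FS}
D. Fesser and W. M. Seiler, \emph{Existence and construction of Vessiot
connections}, SIGMA \textbf{5} (2009), 092; arXiv:0909.4728.

\bibitem[GS]{GS}
V. Guillemin and S. Sternberg, \emph{An algebraic model of transitive
differential geometry}, Bull. Amer. Math. Soc. \textbf{70} (1964), 16--47.

\bibitem[MN1]{MN1}
E. Musso and L. Nicolodi, \emph{Tableaux over Lie algebras, integrable
systems, and classical surface theory}, Comm. Anal. Geom. \textbf{14} (2006),
475--496; arXiv:math/0412169.

\bibitem[MN2]{MN2}
E. Musso and L. Nicolodi, \emph{A class of overdetermined systems defined by
tableaux: involutiveness and Cauchy problem}, arXiv:math/0602676.

\bibitem[MN3]{MN3}
E. Musso and L. Nicolodi, \emph{Differential systems associated with tableaux
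over Lie algebras}, arXiv:0705.2715.

\bibitem[SS]{SS}
I. M. Singer and S. Sternberg, \emph{The infinite groups of Lie and Cartan,
I}, J. Analyse Math. \textbf{15} (1965), 1--114.

\bibitem[Ter]{Ter}
C.-L. Terng, \emph{Soliton equations and differential geometry},
J. Differential Geom. \textbf{45} (1997), 407--445.

\bibitem[TW]{TW}
C.-L. Terng and E. Wang, \emph{Curved flats, exterior differential systems,
and conservation laws}, in: Complex, contact and symmetric manifolds, Progr.
Math. 234, Birkh\"auser, Boston, 2005, 235--254.

\end{thebibliography}

\end{document}
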